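# The embedding problem for quantum branched covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a continuous bundle $A$ of finite-dimensional C\*-algebras over a finite-dimensional compact metrizable space $X$ embeds in a matrix bundle. This happens exactly when $KK_X(A,C(X))$ contains a fibrewise strictly positive class. No regularity of the singular set is assumed. The criterion follows from an extension of the stable range theorem for vector bundles. Over a neighbourhood retract it reduces to a condition in ordinary K-theory, and for classical branched covers it selects exactly the Smith–Dold ramified coverings. In particular, every rational Natsume–Olsen sphere embeds, contrary to a recent claim. We also exhibit covers that have the properties sought in that work and do not embed.

## 1. Introduction

Throughout, $X$ is compact metrizable and homomorphisms of C\*-algebras preserve the involution. A *bundle* over $X$ is a separable unital continuous $C(X)$-algebra $A$ whose fibres $A_x$ are nonzero and finite-dimensional. It need not be locally trivial. We call $A$ *embeddable* if there is an injective unital $C(X)$-linear homomorphism $A\to C(X,M_N)$ for some $N$. This is equivalent to embeddability in a locally trivial bundle (Lemma 2.1).

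### Previous results

Bundles of bounded fibre dimension are quantum branched covers in the sense of Pavlov and Troitsky [PaT], by a theorem of Chirvasitu [C1]. The following was known about their embeddings.

- Every bundle embeds in $C(X,\mathcal O_2)$ (Blanchard [Bl]).
- Locally trivial bundles are embeddable. See Phillips [Ph, Proposition 2.9], and Ershov [Er] for the possible matrix sizes.
- Embeddability can fail because a stratum is not of finite type (Blanchard–Gogić [BG, Example 3.6]), or because there is no faithful tracial expectation onto $C(X)$ (see [C2, Proposition 2.1]).

Chirvasitu [C3] asked whether there are further, topological obstructions, and asserted that the non-classical rational Natsume–Olsen spheres are not embeddable. To my knowledge, no general criterion was available for singular bundles.

### New results

A *representation* of $A$ is a unital $C(X)$-linear homomorphism $\rho:A\to\Gamma(\operatorname{End}V)$, where $V$ is a Hermitian vector bundle on $X$. Two representations are *homotopic* if they are unitarily equivalent to the two ends of a representation of $A\otimes C[0,1]$ over $X\times[0,1]$.

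Write $KK_X$ for Kasparov's $C(X)$-linear theory $\mathcal RKK(X;-,-)$ [K]. A class $\kappa\in KK_X(A,C(X))$ induces maps $\kappa_x:K_0(A_x)\to\mathbb Z$. Its *multiplicities* are the integers $\kappa_x[p]$, for $x\in X$ and nonzero projections $p\in A_x$. For the class of a representation they are the ranks of the projections $\rho_x(p)$.

**Theorem A.** *Let $A$ be a bundle over $X$, with $\dim X\le d<\infty$.*

1. *Every class in $KK_X(A,C(X))$ with all multiplicities at least $d/2$ is the class of a representation.*
2. *Two representations with the same class and all multiplicities at least $(d+1)/2$ are homotopic.*
3. *$A$ is embeddable if and only if some class in $KK_X(A,C(X))$ has all multiplicities positive.*

The bound in (1) is sharp for even $d$, already for $A=C(S^d)$: a class of rank $d/2-1$ with nonzero top Chern class is not represented by a vector bundle. Part (3) is false over infinite-dimensional bases, even for bundles of finite type (Example 7.3).

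Now suppose that $X\subset\mathbb R^{2k}$, $k\ge1$, and that $r:U\to X$ is a retraction from an open neighbourhood. Let $A_U$ be the algebra of $C_0$-sections of $r^*A$. Given a nonzero projection $p\in A_x$, choose a lift $\tilde p\in A$ that is a projection near $x$. For a small open ball $O\subset U$ about $x$ we get a homomorphism
$$C_0(O)\to A_U,\qquad f\mapsto f\cdot(\tilde p\circ r).$$
The image of the Bott generator is the *local Bott element* $\beta_x(p)\in K_0(A_U)$.

Call $A$ *tame* if $X$ has a finite triangulation with $\dim A_x$ constant on each open simplex.

**Theorem B.** *For any bundle $A$ over such a retract $X$, the following are equivalent.*

1. *$A$ is embeddable.*
2. *Some homomorphism $K_0(A_U)\to\mathbb Z$ is strictly positive on all local Bott elements.*

*Suppose moreover that $A$ is tame. Embed the triangulation linearly, let $U$ be the interior of a regular neighbourhood, and let $r$ be the restriction of a piecewise linear retraction of that neighbourhood. Then (1) and (2) are also equivalent to each of the following.*

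3. *No nonempty sum of local Bott elements, with repetitions allowed, is zero.*
4. *$A$ embeds unitally and $C(X)$-linearly in $C(X,B)$ for some unital stably finite C\*-algebra $B$.*

For classical covers the criterion is elementary. A *weight* for a finite-to-one map $\pi:Y\to X$ is a function $w:Y\to\mathbb Z_{>0}$ such that
$$x\mapsto\sum_{\pi(y)=x}w(y)\delta_y$$
is weak\* continuous. Weighted maps are the ramified coverings of Smith [Sm] and Dold [Do].

**Theorem C.** *Let $\pi:Y\to X$ be a continuous open finite-to-one surjection, with $Y$ compact, metrizable and finite-dimensional. Then $C(Y)$ is embeddable over $X$ if and only if $\pi$ admits a weight.*

For a real skew-symmetric $n\times n$ matrix $\theta$, the algebra $C(S^{2n-1}_\theta)$ of [NO] is universal for normal elements $T_1,\dots,T_n$ with $T_jT_i=e^{2\pi i\theta_{ij}}T_iT_j$ and $\sum T_i^*T_i=1$.

**Corollary D.**

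1. *Let a finite group $G$ act on a finite-dimensional compact metrizable space $Y$. Every unital $C(Y/G)$-subalgebra of $C(Y,M_l)$ is embeddable over $Y/G$. In particular, $C(Y)\rtimes G$ is embeddable.*
2. *For every rational $\theta$, the algebra $C(S^{2n-1}_\theta)$ is embeddable over the spectrum of its centre.*
3. *If $n=2$ and $\theta_{12}$ has denominator $q$ in lowest terms, a unital $C(S^3)$-linear embedding in $C(S^3,M_N)$ exists exactly when $q^2\mid N$.*

Thus Theorem 0.1(4) and Theorem 1.3 of [C3] are false. Formula (6.1) below is an explicit counterexample, which can be checked independently of Theorems A–C. The proof of [C3, Proposition 1.7] tests only one homotopy class of embeddings over a meridian disc, although there are many. The question asked in [C3] does have a positive answer, given in Examples 7.1 and 7.2.

The main idea is to turn a $KK_X$-class into an extension whose splittings yield representations. Its spaces of fibrewise splittings jump at singular points, but we show that they are uniformly locally highly connected. Michael's selection theorem then applies without any stratification of $X$.

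## 2. Tools

A space is *$j$-connected* if it is nonempty and its homotopy groups vanish in degrees at most $j$. A map is $j$-connected if its homotopy fibres are $(j-1)$-connected.

**Fibres.** Let $D$ be a $C(X)$-algebra and $D_N$ its restriction to a closed set $N$. For $b\in D$, the function $x\mapsto\|b(x)\|$ is upper semicontinuous, with supremum $\|b\|$. Passing to a fibre preserves injections and short exact sequences.

Finite-dimensional C\*-algebras are semiprojective. Hence a homomorphism from one into $D_x$ lifts to $D_N$ for some closed neighbourhood $N$ of $x$.

If $A$ is a bundle and $\gamma:A_x\to A_N$ lifts the identity, then $\gamma_y$ is injective for $y$ near $x$, by continuity of the norms of projections. In particular, $A$ is locally trivial on every set where its fibre dimension is constant.

**Michael's theorem** [M, Theorem 1.2]. Let $\dim X\le d$. Let $\Phi$ be a lower semicontinuous map from $X$ to the closed $(d-1)$-connected subsets of a complete metric space. Assume the following condition.

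> (LC) Every neighbourhood $W$ of a point of $\bigcup_x\Phi(x)$ contains a neighbourhood $W'$ of that point such that, for all $y\in X$ and $0\le i<d$, every map $S^i\to W'\cap\Phi(y)$ is nullhomotopic in $W\cap\Phi(y)$.

Then every continuous selection of $\Phi$ on a closed, possibly empty, subset of $X$ extends to $X$.

**E-theory.** We use the theory $E_X$ of Park–Trout [PT] and Dadarlat–Meyer [DM]. Asymptotically $C(X)$-linear asymptotic morphisms define classes in $E_X$, and all extensions of separable $C(X)$-algebras give six-term exact sequences. There is a functor $KK_X\to E_X$, compatible with passing to fibres. The map $KK_X(A,B)\to E_X(A,B)$ is bijective when $A$ is nuclear and continuous ([PT, Theorem 4.7], [DM, Theorem 5.4]). This applies to every bundle.

**Unitary groups.** For a separable Hilbert space $H$, let $U_{\mathcal K}(H)$ be the connected group of unitaries in $1+\mathcal K(H)$. If $\dim H=\infty$, then $U(\infty)\to U_{\mathcal K}(H)$ is a homotopy equivalence [Pal]. Consequently,
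$$H_1\subset H_2\quad\Longrightarrow\quad U_{\mathcal K}(H_1)\to U_{\mathcal K}(H_2)\ \text{ is }(2\dim H_1)\text{-connected}.\tag{2.1}$$

**Lemma 2.1.** *The following are equivalent: $A$ is embeddable; $A$ embeds in a locally trivial bundle; $A$ has a representation with all multiplicities positive.*

*Proof.* The first condition implies the second. A locally trivial bundle acts faithfully on its underlying vector bundle by left multiplication $L$, with inner product $\operatorname{Tr}(L_{b^*c})$. So the second implies the third.

A representation on $V$ with positive multiplicities is injective. Since $V$ has positive rank everywhere, $V\otimes W$ is trivial and nonzero for some vector bundle $W$ [Ba, IX.4.6]. Then $\rho\otimes1_W$ is the required embedding. ∎

## 3. A splitting principle

We start with a standard averaging argument.

**Lemma 3.1.** *Let $J$ be an ideal in a C\*-algebra $D$, let $C$ be finite-dimensional, and let $\psi,\psi':C\to D$ be homomorphisms that agree modulo $J$.*

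1. *There is $w\in1+J$ with $\psi'(c)w=w\psi(c)$ for all $c\in C$.*
2. *If $\|\psi-\psi'\|<1/4$, there is a self-adjoint $h=h(\psi',\psi)\in J$, depending continuously on the pair, such that $\psi'=\operatorname{Ad}e^{ih}\circ\psi$ and $\|e^{ith}-1\|\le4\|\psi-\psi'\|$ for $0\le t\le1$.*

*Proof.* Adjoin units to $C$ and $D$, extend the maps unitally, and put
$$w=\int_{U(\tilde C)}\psi'(u)\psi(u)^*\,du .$$
Invariance of Haar measure gives (1), and $\|w-1\|\le2\|\psi-\psi'\|$. In case (2), $v=w|w|^{-1}$ is a unitary intertwiner in $1+J$ with $\|v-1\|\le2\|w-1\|<1$. Take $h=-i\log v$. ∎

Let $A$ be a bundle, and let
$$0\to C(X,J)\to D\xrightarrow{\ q\ }A\to0$$
be an extension of $C(X)$-algebras. Suppose $q$ has a contractive $C(X)$-linear right inverse $s$, not necessarily multiplicative. For a C\*-subalgebra $C\subset A_x$, let $L_x(C)$ be the space of homomorphisms $C\to D_x$ that lift the inclusion, with the norm topology.

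**Proposition 3.2.** *Suppose that $\dim X\le d$ and that every $L_x(C)$ is $d$-connected. Then every $C(F)$-linear homomorphism splitting $q$ over a closed, possibly empty, set $F\subset X$ extends to a $C(X)$-linear homomorphism splitting $q$.*

*Proof.*

**Step 1: restriction maps.** Consider $\operatorname{res}:L_x(A_x)\to L_x(C)$. Let $\mathcal B$ be the open ball of radius $1/4$ about $\vartheta\in L_x(C)$. By Lemma 3.1, the map
$$\mathcal B\times\operatorname{res}^{-1}(\vartheta)\to\operatorname{res}^{-1}(\mathcal B),\qquad(\vartheta',\psi)\mapsto\operatorname{Ad}e^{ih(\vartheta',\vartheta)}\circ\psi$$
is a homeomorphism over $\mathcal B$. So $\operatorname{res}$ is a Serre fibration. Its base and total space are $d$-connected. Hence it is surjective and its fibres are $(d-1)$-connected.

For $\varepsilon\le1/4$, the paths $t\mapsto\operatorname{Ad}e^{ith(\vartheta',\vartheta)}\circ\vartheta$ contract the $\varepsilon$-ball about $\vartheta$ to $\vartheta$ inside the $8\varepsilon$-ball.

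**Step 2: the selection problem.** Let $M$ be the space of linear maps $A\to J$ of norm at most $2$, with the topology of pointwise norm convergence. It is completely metrizable because $A$ is separable. For $\psi\in L_x(A_x)$ define $\delta_\psi\in M$ by
$$\delta_\psi(a)=\psi(a(x))-s(a)(x).$$
Put
$$\Phi(x)=\{(x,\delta_\psi):\psi\in L_x(A_x)\}\subset X\times M.$$
This set is closed. Since $A_x$ is finite-dimensional, it is homeomorphic to $L_x(A_x)$, and so it is $d$-connected.

**Step 3: a neighbourhood basis.** Fix $x$ and $\psi_0\in L_x(A_x)$. Lift $\psi_0$ to a homomorphism $\Psi:A_x\to D_N$ on a closed neighbourhood $N$ of $x$, and put $\gamma=q\Psi$. Shrink $N$ so that $\gamma_y$ is injective for all $y\in N$. Set
$$C_y=\gamma_y(A_x)\subset A_y,\qquad\vartheta_y=\Psi_y\gamma_y^{-1}\in L_y(C_y).$$
For a neighbourhood $N'\subset N$ of $x$ and $\varepsilon>0$, put
$$W(N',\varepsilon)=\{(y,\delta_\psi):y\in N',\ \psi\in L_y(A_y),\ \|\psi|_{C_y}-\vartheta_y\|<\varepsilon\}.$$
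We claim that these sets form a neighbourhood basis at $(x,\delta_{\psi_0})$ in $\bigcup_y\Phi(y)$.

For $a\in A$, $b=a(x)$ and $\psi\in L_y(A_y)$, we have
$$\begin{aligned}\delta_\psi(a)-\delta_{\psi_0}(a)={}&\big(\psi\gamma_y(b)-\Psi_y(b)\big)+\psi\big(a(y)-\gamma_y(b)\big)\\&+\big(\Psi(b)-s(a)-1\otimes\delta_{\psi_0}(a)\big)(y).\end{aligned}$$
The last two terms are bounded by the fibre norms of fixed sections that vanish at $x$. They therefore tend to zero as $y\to x$, uniformly in $\psi$.

Since $A_x$ is finite-dimensional, it follows that $(y_j,\delta_{\psi_j})\to(x,\delta_{\psi_0})$ if and only if $y_j\to x$ and $\|\psi_j\gamma_{y_j}-\Psi_{y_j}\|\to0$. As each $\gamma_y$ is isometric, this proves the claim.

**Step 4: Michael's hypotheses.** By Step 1, $\vartheta_y$ extends to an element of $L_y(A_y)$. So $\Phi(y)$ meets $W(N',\varepsilon)$ for every $y\in N'$. This proves lower semicontinuity.

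Let $\varepsilon\le1/4$ and $i<d$, and let $f:S^i\to W(N',\varepsilon)\cap\Phi(y)$ be continuous. Contract $\operatorname{res}\circ f$ to $\vartheta_y$ inside the $8\varepsilon$-ball of $L_y(C_y)$, and lift this homotopy starting at $f$. The lift ends in the fibre over $\vartheta_y$. That fibre is $(d-1)$-connected, so the resulting sphere contracts there. Both homotopies stay in $W(N',8\varepsilon)\cap\Phi(y)$. This proves (LC).

**Step 5: conclusion.** The given splitting defines a continuous selection on $F$. By Michael's theorem it extends to a selection $x\mapsto(x,\delta_{\psi_x})$ on $X$. Define
$$\sigma(a)=s(a)+\big(x\mapsto\delta_{\psi_x}(a)\big)\in D.$$
Then $\sigma(a)(x)=\psi_x(a(x))$ for every $x$. So $\sigma$ is a $C(X)$-linear homomorphism that splits $q$ and extends the given one. ∎

## 4. Proof of Theorem A

Let $H=\ell^2$.

### 4.1. The fibrewise computation

Let $C$ be finite-dimensional, with one minimal projection $e_i$ chosen in each simple summand. Let $\alpha_\pm:C\to B(H)$ be homomorphisms with compact difference. Their multiplicities are the Fredholm indices
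$$m_i=\operatorname{ind}\big(\alpha_-(e_i):\alpha_+(e_i)H\to\alpha_-(e_i)H\big).$$

Let $R$ be the space of homomorphisms $C\to B(H\oplus H)$ that agree with $\alpha_+\oplus0$ modulo compact operators. Let $R_0$ be the space of homomorphisms $C\to\mathcal K(H)$. Both carry the norm topology. Define
$$j:R_0\to R,\qquad j(\rho)=\alpha_-\oplus\rho .$$

**Lemma 4.1.** *If $m\ge0$ is an integer and all $m_i\ge m$, then the space of paths in $R$ from $\alpha_+\oplus0$ to $j(R_0)$ is $2m$-connected.*

*Proof.* This path space is the homotopy fibre of $j$ over $\psi=\alpha_+\oplus0$.

The connected groups $G=U_{\mathcal K}(H\oplus H)$ and $G_0=U_{\mathcal K}(H)$ act on $R$ and $R_0$ by conjugation. The map $j$ is equivariant for the inclusion $u\mapsto1\oplus u$. By Lemma 3.1, orbits are open and orbit maps have local sections. So the orbits are the path components, and the orbit maps are principal bundles.

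We claim that $\psi'=j(\rho)$ lies in $G\psi$ exactly when $\operatorname{rank}\rho(e_i)=m_i$ for all $i$. Any intertwiner $w\in1+\mathcal K$ from $\psi$ to $\psi'$ restricts to a Fredholm operator
$$\operatorname{ran}\psi(e_i)\to\operatorname{ran}\psi'(e_i)$$
of index $m_i-\operatorname{rank}\rho(e_i)$. If $w$ is unitary, these indices vanish.

Conversely, suppose they vanish, and take $w$ from Lemma 3.1(1). It has index zero on every isotypic summand. It also has index zero from $\ker\psi(1)$ to $\ker\psi'(1)$, because its total index is zero. We can therefore make $w$ invertible by adding a finite-rank intertwiner. Its polar part then lies in $G$ and conjugates $\psi$ to $\psi'$. This proves the claim.

Thus $j^{-1}(G\psi)$ is a single orbit $G_0\rho$. The inclusion of the stabilizer of $\rho$ in that of $\psi'=j(\rho)$ is the product of the natural inclusions
$$\prod_iU(m_i)\times U_{\mathcal K}(\ker\rho(1))\longrightarrow\prod_iU_{\mathcal K}(\operatorname{ran}\psi'(e_i))\times U_{\mathcal K}(\ker\psi'(1)).$$
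Since $\ker\rho(1)$ is infinite-dimensional, (2.1) shows that this map is $2m$-connected. It also shows that $G_0\to G$ is a weak equivalence. The homotopy sequences of the two principal bundles and the five lemma now show that $G_0\rho\to G\psi$ is $(2m+1)$-connected. ∎

### 4.2. The extension attached to a class

Every $\kappa\in KK_X(A,C(X))$ is represented by a *Cuntz pair*: two $C(X)$-linear homomorphisms
$$\phi_\pm:A\to\mathcal L(C(X,H))$$
whose difference takes values in $C(X,\mathcal K(H))$. We recall the usual construction, since we need one of its features.

Normalize a cycle so that the representations $\pi_\pm$ on the Hilbert modules $E_\pm$ are unital and the operator $T:E_+\to E_-$ is a contraction. Form the unitary
$$W=\begin{pmatrix}T&(1-TT^*)^{1/2}\\-(1-T^*T)^{1/2}&T^*\end{pmatrix}:E_+\oplus E_-\to E_-\oplus E_+ .$$
Put $\phi_+=\pi_+\oplus0$ and $\phi_-=W^*(\pi_-\oplus0)W$. Add $C(X,H)$ with the zero representation and apply Kasparov's stabilization theorem. Over a closed set where $E_-=0$, this construction gives $\phi_-=0$, while $\phi_+$ is compact-valued and unitarily equivalent to $\pi_+\oplus0$.

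Let $D$ consist of the pairs $(a,f)$, where $a\in A$ and $f:[0,1]\to\mathcal L(C(X,H\oplus H))$ is norm-continuous, such that

- $f(t)-(\phi_+(a)\oplus0)\in C(X,\mathcal K(H\oplus H))$ for all $t$;
- $f(0)=\phi_+(a)\oplus0$;
- $f(1)=\phi_-(a)\oplus c$ for some $c\in C(X,\mathcal K(H))$.

This is a $C(X)$-algebra. The kernel of $q(a,f)=a$ is $C(X,J)$, where
$$J=\{f\in C([0,1],\mathcal K(H\oplus H)):f(0)=0,\ f(1)\in0\oplus\mathcal K(H)\}.$$
A contractive $C(X)$-linear right inverse of $q$ is
$$s(a)=\big(a,\ t\mapsto((1-t)\phi_+(a)+t\phi_-(a))\oplus0\big).$$

The fibre $D_x$ is given by the same description with $X$ replaced by $\{x\}$. Indeed, evaluation maps $D_x$ to that algebra and is an isomorphism on the ideal $J$ and on the quotient $A_x$. Hence $L_x(C)$ is exactly the path space of Lemma 4.1 for $\alpha_\pm=\phi_{\pm,x}|_C$.

If all multiplicities of $\kappa$ are at least an integer $m\ge0$, every $L_x(C)$ is therefore $2m$-connected.

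### 4.3. Conclusion

**(1)** Take $m=\lceil d/2\rceil$. Proposition 3.2 gives a splitting $a\mapsto(a,f_a)$. Write $f_a(1)=\phi_-(a)\oplus\rho(a)$. Then $\rho:A\to C(X,\mathcal K(H))$ is a $C(X)$-linear homomorphism. It is a representation on the vector bundle $\operatorname{ran}\rho(1)$.

The Cuntz pairs $(a\mapsto f_a(t),\ \phi_-\oplus0)$ form a homotopy from $(\phi_+\oplus0,\phi_-\oplus0)$ to $(\phi_-\oplus\rho,\phi_-\oplus0)$. Hence $\kappa=[\rho]$.

**(2)** Let $\rho_0,\rho_1$ be the representations, on $V_0,V_1$. A Kasparov homotopy between them is a cycle for $A\otimes C[0,1]$ over $X\times[0,1]$ whose ends are $(\Gamma(V_i)\oplus0,\rho_i,0)$. It has the same multiplicities as $\rho_0$, and its base has dimension at most $d+1$.

Apply §4.2 to this cycle. Over $F=X\times\{0,1\}$ we have $\phi_-=0$, and $\phi_+$ is compact-valued. Rotating the two copies of $H$ from $\phi_+\oplus0$ to $0\oplus\phi_+$ defines a splitting over $F$. Its associated representations are $\rho_0$ and $\rho_1$. Extend this splitting by Proposition 3.2. The associated representation is the required homotopy.

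**(3)** An embedding gives a class with positive multiplicities. Conversely, given such a class $\kappa$, apply (1) to $(d+1)\kappa$ and use Lemma 2.1. ∎

## 5. Proof of Theorem B

The element $\beta_x(p)$ is independent of the choices: shrinking $O$ does not change it, and two lifts of $p$ are close, hence homotopic, near $x$. Lifting all of $A_x$ to a neighbourhood shows that $\beta_x$ extends to a homomorphism $K_0(A_x)\to K_0(A_U)$. The definition also gives
$$\beta_y(\tilde p(y))=\beta_x(p)\quad\text{for }y\in X\text{ near }x.\tag{5.1}$$

A $C(X)$-linear homomorphism $\rho:A\to C(X,B)$ induces a map $A_U\to C_0(U,B)\subset C_0(\mathbb R^{2k},B)$. By Bott periodicity we obtain a homomorphism
$$K_0(A_U)\to K_0(B),\qquad\beta_x(p)\mapsto[\rho_x(p)].\tag{5.2}$$
Taking $B=M_N$ proves **(1)⇒(2)**.

**(2)⇒(1).** Let $\lambda$ be the given homomorphism. The algebra $A_U$ is separable and of type I. By the universal coefficient theorem [RS], $\lambda$ is induced by some $\xi\in KK(A_U,\mathbb C)$.

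We use an asymptotic version of the local dual element of K-theoretic Poincaré duality [K]. Let $\Omega$ be the open unit ball in $\mathbb R^{2k}$, with Bott generator $b\in K_0(C_0(\Omega))$. For small $\varepsilon>0$ define homomorphisms
$$\Theta_\varepsilon:A\otimes C_0(\Omega)\to C(X,A_U),\qquad\Theta_\varepsilon(a\otimes f)(x)(u)=f\Big(\frac{u-x}{\varepsilon}\Big)\,a(r(u)).$$
They depend point-norm continuously on $\varepsilon$. Let $C(X)$ act on the target through the variable $x$. For $g\in C(X)$,
$$\|\Theta_\varepsilon(ga\otimes f)-g\Theta_\varepsilon(a\otimes f)\|\le\|a\|\,\|f\|\sup_{x\in X,\ |u-x|\le\varepsilon}|g(r(u))-g(x)|,$$
and the right side tends to zero with $\varepsilon$. So $\Theta$ defines a class in $E_X(A\otimes C_0(\Omega),C(X,A_U))$.

Compose the fibre of $\Theta$ at $x$ with $f\mapsto p\otimes f$. The result is represented by $f\mapsto\Theta_\varepsilon(\tilde p\otimes f)(x)$. For small $\varepsilon$, this is the homomorphism defining $\beta_x(p)$. Therefore the class
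$$\kappa=(1_{C(X)}\otimes\xi)\circ[\Theta]\circ(1_A\otimes b)\in E_X(A,C(X))\cong KK_X(A,C(X))$$
satisfies $\kappa_x[p]=\lambda(\beta_x(p))>0$. Theorem A(3) applies.

Now assume that $A$ is tame and that $U,r$ are as specified. The implication **(1)⇒(4)** is trivial.

**(4)⇒(3).** By (5.2), a nonempty sum of local Bott elements maps to the class of a nonzero projection in a matrix algebra over $B$. This class is nonzero because $B$ is unital and stably finite.

**(3)⇒(2).** On each open simplex $\sigma$ the bundle is locally trivial, hence trivial, with fibre $A_\sigma$ say. By (5.1), a constant minimal projection of $A_\sigma$ has the same local Bott element at all points of $\sigma$. So there are finitely many local Bott elements $\beta_1,\dots,\beta_l$ such that every local Bott element is a nonempty sum of these.

Ordering the simplices by decreasing dimension gives a finite composition series of $A_U$ with subquotients $C_0(r^{-1}\sigma)\otimes A_\sigma$. Each $r^{-1}\sigma$ is a difference of compact polyhedra. Hence $K_0(A_U)$ is finitely generated.

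By (3), the rational convex hull of the $\beta_i$ in $K_0(A_U)\otimes\mathbb Q$ does not contain zero. Otherwise we could clear denominators and torsion to obtain a vanishing sum. Gordan's theorem of the alternative gives a rational linear functional that is positive on every $\beta_i$. A positive multiple of it is integral on $K_0(A_U)$. ∎

## 6. Classical covers, orbifolds and quantum spheres

### Proof of Theorem C

Given an embedding $\rho$, let $w(y)$ be the multiplicity of the character $y$ in $\rho_{\pi(y)}$. Then $\sum_{\pi(y)=x}w(y)f(y)=\operatorname{Tr}\rho_x(f)$ is continuous in $x$ for every $f\in C(Y)$. So $w$ is a weight.

Conversely, let $w$ be a weight.

**Polyhedral base.** First suppose that $X$ is a compact polyhedron, and choose $r:U\to X$ as in Theorem B. For $A=C(Y)$ we have $A_U=C_0(Y_U)$, where $Y_U=U\times_XY$. The projection $\varpi:Y_U\to U$ is proper with finite fibres, so in sheaf cohomology
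$$H^*_c(Y_U;\mathbb Z)=H^*_c(U;\varpi_*\mathbb Z).$$
Weighted summation over fibres preserves continuous integer-valued functions. It thus defines a sheaf map $\varpi_*\mathbb Z\to\mathbb Z$, which gives the transfer of [Sm].

Let $s_k$ be the $k$-th Newton polynomial in the Chern classes. This is a natural additive integral class, rationally equal to $k!\,\mathrm{ch}_k$. Define $\lambda$ as the composite
$$K^0(Y_U)\xrightarrow{s_k}H^{2k}_c(Y_U;\mathbb Z)\xrightarrow{\text{transfer}}H_c^{2k}(U;\mathbb Z)\to H_c^{2k}(\mathbb R^{2k};\mathbb Z)\cong\mathbb Z.$$
Choose the last sign so that $s_k$ of the Bott generator is $k!$.

Consider the minimal projection given by $y\in Y$. Its lift over a small ball $O$ is the characteristic function of a clopen set $O'\subset\varpi^{-1}O$. Its local Bott element is obtained by pulling back the Bott generator along the proper map $O'\to O$ and extending by zero.

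The total weight of the fibres of $O'\to O$ is constant and equal to $w(y)$. So pullback followed by transfer is multiplication by $w(y)$, and $\lambda$ takes the value $k!\,w(y)>0$ on this element. Theorem B gives an embedding.

**General base.** The total weight of a fibre is locally constant. After splitting $X$ into finitely many clopen sets, we may assume it is a constant $n$. Embed $Y$ in a finite-dimensional cube $Q$.

Identify the compact polyhedron $X'=Q^n/S_n$ with the space of sums of $n$ point masses on $Q$. Put
$$Y'=\{(\mu,y)\in X'\times Q:\mu\{y\}>0\}.$$
This space is compact, being an image of $Q^n$. The projection $Y'\to X'$ has the weight $(\mu,y)\mapsto\mu\{y\}$, and in particular is open. By the first case, $C(Y')$ is embeddable over $X'$.

The map $X\to X'$ given by $x\mapsto\sum_{\pi(y)=x}w(y)\delta_y$ identifies $Y$ with $X\times_{X'}Y'$. Pulling back the embedding finishes the proof. ∎

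### Proof of Corollary D

**(1)** The open map $Y\to Y/G$ has the weight $w(y)=|G_y|$, since the associated measure is $\sum_g\delta_{gy}$. Tensor the embedding from Theorem C with $M_l$ and restrict it to the subalgebra. The regular representation realizes $C(Y)\rtimes G$ as such a subalgebra of $C(Y,M_{|G|})$.

**(2)** Let $A_\theta$ be the noncommutative torus, with unitary generators $U_i$. Let $u_i\in M_l$ be their images in an irreducible representation, which is finite-dimensional because $\theta$ is rational.

By [NO, Theorem 2.5], $T_i\mapsto t_iU_i$ embeds $C(S_\theta^{2n-1})$ in $C(S^{n-1}_{\ge0},A_\theta)$. The map $A_\theta\to C(\mathbb T^n,M_l)$ given by $U_i\mapsto w_iu_i$ is injective, because it is unital and equivariant for the ergodic gauge action. Hence
$$\iota:C(S_\theta^{2n-1})\to C(S^{2n-1},M_l),\qquad T_i\mapsto z_iu_i,$$
is injective.

For $m\in\mathbb Z^n$ put $g_m=(e^{2\pi i(\theta m)_j})_j\in\mathbb T^n$. These elements form a finite group $G$ acting on $S^{2n-1}$. With $u^m=u_1^{m_1}\cdots u_n^{m_n}$, we have
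$$\iota(a)(g_mz)=u^m\,\iota(a)(z)\,(u^m)^*.$$
If $a$ is central, then $\iota(a)(z)$ is scalar whenever all $z_i\ne0$, and hence for all $z$. So $\iota(a)\in C(S^{2n-1})^G$.

Conversely, $C(S^{2n-1})^G$ is the closed span of the invariant monomials $z^\alpha\bar z^{\alpha'}$. Invariance means that $u^{\alpha-\alpha'}$ commutes with every $u^m$, so it is scalar. The monomial is then a scalar multiple of $\iota(T^\alpha(T^{\alpha'})^*)$.

Thus the centre is $C(S^{2n-1}/G)$, and (1) applies.

**(3)** Here $G$ consists of all pairs of $q$-th roots of unity. So the spectrum of the centre is
$$S^3=\{(t_1z_1,t_2z_2):t_i\ge0,\ t_1^2+t_2^2=1,\ |z_i|=1\},$$
and the centre is generated by the functions $T_i^q=t_i^qz_i$.

Put $\zeta=e^{2\pi i\theta_{12}}$. On $\mathbb C^q$, with basis $e_0,\dots,e_{q-1}$, define
$$\Delta e_j=\zeta^{-j}e_j,\qquad S(z)e_j=e_{j+1}\ \ (j<q-1),\qquad S(z)e_{q-1}=ze_0 .$$
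For $|z|=1$ these are unitaries with $\Delta^q=1$, $S(z)^q=z$ and $S(z)\Delta=\zeta\Delta S(z)$. Set
$$\rho(T_1)=t_1\,S(z_1)\otimes\Delta,\qquad\rho(T_2)=t_2\,1\otimes S(z_2).\tag{6.1}$$
Because of the factors $t_i$, these are continuous functions $S^3\to M_{q^2}$. They are normal, satisfy the defining relations, and have $\rho(T_i)^q=t_i^qz_i$. So they define a unital $C(S^3)$-linear homomorphism.

On the dense set $t_1t_2\ne0$ the fibres are the simple algebra $M_q$, so $\rho$ is isometric on those fibres. By continuity of the bundle, $\rho$ is injective. Amplification gives an embedding for every $N$ divisible by $q^2$.

Conversely, let $\rho$ be any unital embedding of size $N$, and put $v_i=\rho(T_i)/t_i$ where $t_i>0$. For $w\in\mathbb T$ and $|t_2z_2|\le1/2$, take the $w$-eigenspace of $v_1$ at $z_1=w^q$. Since $v_1^q=z_1$, these spaces form a vector bundle of rank $N/q$ over a solid torus. Choose a trivialization.

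On the boundary $t_2=1/2$, the unitary $v_2$ maps the $w$-eigenspace to the $\zeta^{-1}w$-eigenspace by a matrix $g(w,z_2)\in U(N/q)$. The relation $v_2^q=z_2$ gives
$$\prod_{j=0}^{q-1}\det g(\zeta^{-j}w,z_2)=z_2^{N/q}.$$
All $q$ factors have the same winding number in $z_2$, because $w$ ranges over a connected space. Hence $q$ divides $N/q$. ∎

## 7. Bundles that do not embed

Let $L$ be the Hopf line bundle on $S^2$.

**Example 7.1 (a local obstruction).** Let $p$ be the projection of $1\oplus L$ onto its first summand. Put
$$A=\{f\in C([0,1],\Gamma(\operatorname{End}(1\oplus L))):f(0),f(1)\in\mathbb Cp+\mathbb C(1-p)\}.$$
This is a tame bundle over the suspension $S^3$ of $S^2$. Its centre is $C(S^3)$. Its fibre is $\mathbb C^2$ at the two poles and $M_2$ elsewhere, and it has finite type on both strata.

The normalized trace is its unique tracial expectation $E$ onto $C(S^3)$, and $2E-\mathrm{id}$ is positive. So $A$ has properties (1)–(3) of [C3, Theorem 0.1], including the optimal index.

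For a representation on $V$, the bundles $pV$ and $(1-p)V$ are defined on all of $S^3$. They are therefore trivial on the equator. But on the equator $(1-p)V\cong L\otimes pV$. Taking $c_1$ gives $\operatorname{rank}pV=0$, so $A$ is not embeddable. By Theorem B, it does not embed in $C(S^3,B)$ for any unital stably finite $B$.

**Example 7.2 (a purely global obstruction).** Let $P\in C(S^2,M_2)$ be a projection with range $L$. Let $A$ consist of the $f\in C(S^2\times[0,1],M_2)$ for which there are $a,b\in C(S^2)$ with
$$f(\cdot,0)=ae_{11}+be_{22},\qquad f(\cdot,1)=aP+b(1-P).$$
This is a tame bundle over $S^2\times\mathbb R/\mathbb Z$, and the normalized trace is again a faithful expectation. It embeds locally in an $M_2$-bundle, because $P$ is locally conjugate to $e_{11}$.

A representation on $V$ has the form $\mathbb C^2\otimes W$ over $S^2\times[1/3,2/3]$. Some element of $A$ equals $e_{11}$ for $t\le1/3$ and $P$ for $t\ge2/3$. Its range is a vector bundle over $S^2\times[-1/3,1/3]$. Comparing the two ends gives $W\cong L\otimes W$ on $S^2$, so $W=0$. Thus $A$ is not embeddable.

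**Example 7.3 (finite dimension is needed in Theorem A(3)).** For each odd prime $\ell$, choose an element $\alpha_\ell\in\pi_{2\ell}(SU(2))$ of order $\ell$ [Se]. Let $V_\ell$ be the rank-two bundle on $S^{2\ell+1}$ that it clutches. Let $X$ be the one-point compactification of $\bigsqcup_\ell S^{2\ell+1}$, and put
$$I=\bigoplus_\ell\Gamma(\operatorname{End}(1\oplus V_\ell)),\qquad A=I+\mathbb Cp+\mathbb C(1-p),$$
where $p$ projects onto the first summands. This bundle has finite type on its strata, since each $V_\ell$ is trivial on both hemispheres.

*There is a positive class.* Put $B=C(X)p+C(X)(1-p)$. Since $A/I=B/(I\cap B)$, the two six-term sequences give an exact Mayer–Vietoris sequence
$$E_X(A,C(X))\to E_X(I,C(X))\oplus E_X(B,C(X))\to E_X(I\cap B,C(X)).$$
By countable additivity, the last group is $\prod_\ell K^0(S^{2\ell+1})^2$, which records only ranks.

So the tautological class of $I$ and the class of the representation of $B$ on the trivial bundle $\mathbb C\oplus\mathbb C^2$ agree there. They come from a class in $E_X(A,C(X))=KK_X(A,C(X))$, and all its multiplicities are positive.

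*There is no embedding.* Suppose $A$ acts faithfully on $V$. Near infinity, $pV$ and $(1-p)V$ are trivial, and $pV$ has some rank $w>0$. Hence $V_\ell^{\oplus w}$ is trivial for all large $\ell$.

The diagonal map $SU(2)\to SU(2w)$ multiplies $\pi_3$ by $w$. For $\ell>2w$, the group $SU(2w)$ is $\ell$-locally equivalent to $S^3\times S^5\times\dots\times S^{4w-1}$ [Se]. The diagonal map therefore has an $\ell$-local left homotopy inverse, and cannot kill $\alpha_\ell$. This contradicts the triviality of $V_\ell^{\oplus w}$.

## References

[Ba] H. Bass, *Algebraic K-theory*, Benjamin, 1968.

[Bl] É. Blanchard, Subtriviality of continuous fields of nuclear C\*-algebras, *J. Reine Angew. Math.* 489 (1997).

[BG] É. Blanchard and I. Gogić, On unital C(X)-algebras and C(X)-valued conditional expectations of finite index, *Linear Multilinear Algebra* 64 (2016).

[C1] A. Chirvasitu, Non-commutative branched covers and bundle unitarizability, arXiv:2409.03531.

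[C2] A. Chirvasitu, Obstructed subhomogeneous-bundle extensions and embeddings, arXiv:2605.10752.

[C3] A. Chirvasitu, Irremediably singular quantum branched covers, arXiv:2605.24007 (May 2026).

[DM] M. Dadarlat and R. Meyer, E-theory for C\*-algebras over topological spaces, *J. Funct. Anal.* 263 (2012); arXiv:0912.0283.

[Do] A. Dold, Ramified coverings, orbit projections and symmetric powers, *Math. Proc. Cambridge Philos. Soc.* 99 (1986).

[Er] A. V. Ershov, Topological obstructions to embedding of a matrix algebra bundle into a trivial one, arXiv:0807.3544.

[K] G. G. Kasparov, Equivariant KK-theory and the Novikov conjecture, *Invent. Math.* 91 (1988).

[M] E. Michael, Continuous selections II, *Ann. of Math.* 64 (1956), 562–580.

[NO] T. Natsume and C. L. Olsen, Toeplitz operators on noncommutative spheres and an index theorem, *Indiana Univ. Math. J.* 46 (1997).

[Pal] R. S. Palais, On the homotopy type of certain groups of operators, *Topology* 3 (1965).

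[PT] E. Park and J. Trout, Representable E-theory for C₀(X)-algebras, *J. Funct. Anal.* 177 (2000); arXiv:math/0006182.

[PaT] A. Pavlov and E. Troitsky, Quantization of branched coverings, arXiv:1002.3491.

[Ph] N. C. Phillips, Recursive subhomogeneous algebras, *Trans. Amer. Math. Soc.* 359 (2007).

[RS] J. Rosenberg and C. Schochet, The Künneth theorem and the universal coefficient theorem for Kasparov's generalized K-functor, *Duke Math. J.* 55 (1987).

[Se] J.-P. Serre, Groupes d'homotopie et classes de groupes abéliens, *Ann. of Math.* 58 (1953).

[Sm] L. Smith, Transfer and ramified coverings, *Math. Proc. Cambridge Philos. Soc.* 93 (1983).
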